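\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm,a4paper]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\ep}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[The sharp threshold for rough potentials]{The Schr\"odinger equation with rough potential: the planar endpoint and the sharp threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation
\[
i\partial_tu+\Delta u+\eta u=0
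\]
on $\R^d$ with a rough potential $\eta$. Bai, Lian and Wu described its Sobolev theory for $\eta\in L^r+L^\infty$, except when $d=2$ and $r=1$. For that case they conjectured ill-posedness in every $H^\gamma$. We prove the conjecture with a single real-valued $\eta\in L^1(\R^2)$: for every $\gamma\in\R$, the generic datum in $H^\gamma$ has no solution.

We also find the exact threshold. In the plane, the equation is globally well-posed in $H^\gamma$, $|\gamma|\le1$, for every complex potential with
\[
\limsup_{|E|\to0}\ \log\frac1{|E|}\int_E|\eta|\,dx<\pi,
\]
and in particular on $L\log L+L^\infty$. For our counterexample this limit equals $\pi$. A corresponding dichotomy holds in every dimension $d\ge3$. The threshold is the Hardy constant for real potentials. For complex potentials it is the Hardy constant if and only if $d\le3$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem
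\begin{equation}\label{eq}
\left\{\begin{aligned}
&i\partial_tu+\Delta u+\eta(x)u=0,\\
&u(0,x)=u_0(x),
\end{aligned}\right.
\end{equation}
where $u:\R^+\times\R^d\to\mathbb C$, $d\ge2$, and $\eta\in L^1+L^\infty$ may be complex-valued. We ask how singular $\eta$ can be before \eqref{eq} ceases to define a flow on any Sobolev space.

The regularity that a rough potential allows was determined on the circle by Mauser, Wu and Zhao \cite{MWZ}, and on the line by Bai, Lian and Wu \cite{BLW1}. In \cite{BLW}, the latter authors treated $\eta\in L^r+L^\infty$ for $d\ge2$. When $r\ge\frac d2$ and $r>1$, they proved global well-posedness in $H^\gamma$ with $\gamma=\min\{2,2+\frac d2-\frac dr\}$, with an arbitrarily small loss if $r=\frac d2$ and $d=3,4$. For $1\le r<\frac d2$ they stated ill-posedness in every $H^\gamma$. Their argument shows that the first Duhamel iterate is unbounded along a sequence of potentials. These results have since been used in numerical analysis \cite{BWW}, and the method has been applied to the inhomogeneous nonlinear equation \cite{BCN}.

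The case $d=2$, $r=1$ was left open. It is conjectured in \cite{BLW} that for each $\gamma\in\R$ some $\eta\in L^1+L^\infty(\R^2)$ makes \eqref{eq} ill-posed in $H^\gamma$. We prove this conjecture, and we determine the precise size of the potential at which well-posedness is lost.

\subsection{Main results}
By a \emph{weak solution in $H^\gamma$} on $[0,T]$ we mean a function $u\in C([0,T];H^\gamma)$ with $u(0)=u_0$ that solves the equation in distributions wherever $\eta$ is smooth. When $\gamma=0$ we also ask that $\eta u\in L^1_{loc}((0,T)\times\R^d)$, which is automatic for smooth $\eta$. No auxiliary space is imposed.

\begin{definition}\label{def}
(1) The problem \eqref{eq} is \emph{globally well-posed} in $H^\gamma$ if each $u_0\in H^1$ has a unique solution $U(t)u_0\in C([0,\infty);H^1)$, and $U(t)$ restricts or extends to a strongly continuous semigroup on $H^\gamma$.

(2) It is \emph{strongly ill-posed} in $H^\gamma$ if both of the following hold.
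\begin{itemize}
\item The data that have a weak solution in $H^\gamma$ on some interval $[0,T]$, $T>0$, form a meagre subset of $H^\gamma$.
\item There are $t_j\to0$ and $u_{0,j}\in C_c^\infty$ with $\|u_{0,j}\|_{H^\gamma}\to0$, such that any weak solutions $u_j$ on $[0,t_j]$ with these data satisfy $\sup_{[0,t_j]}\|u_j\|_{H^\gamma}\to\infty$.
\end{itemize}
\end{definition}

Thus strong ill-posedness violates both the existence condition and the continuity condition of \cite[Definition 1.1]{BLW}.

We measure potentials against the Hardy weight
\[
h(x)=\frac1{4|x|^2\log^2|x|}\quad(d=2,\ |x|<1),\qquad h(x)=\frac{(d-2)^2}{4|x|^2}\quad(d\ge3).
\]
Let $B_\rho$ be the ball of radius $\rho$ about the origin, and put
\[
m_\eta(\rho)=\sup_{|E|\le|B_\rho|}\int_E|\eta|,\qquad F_\eta(\rho)=\frac{m_\eta(\rho)}{\int_{B_\rho}h},
\]
where $\rho<1$ if $d=2$. Define the seminorms
\[
[\eta]=\sup_\rho F_\eta(\rho),\qquad \Lambda(\eta)=\limsup_{\rho\to0}F_\eta(\rho).
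\]
The seminorm $\Lambda$ vanishes on $L^\infty$, and in the plane
\[
\Lambda(\eta)=\frac1\pi\limsup_{|E|\to0}\ \log\frac1{|E|}\int_E|\eta|.
\]

Our first result settles the conjecture.

\begin{thm}\label{thm1}
There is a real-valued $\eta\in L^1(\R^2)$, smooth away from the origin, with $\Lambda(\eta)=1$, such that \eqref{eq} is strongly ill-posed in $H^\gamma(\R^2)$ for every $\gamma\in\R$.
\end{thm}

Write $R_0(z)=(-\Delta-z)^{-1}$. Set $\Lambda_2=\Lambda_3=1$, and for $d\ge4$ define $\Lambda_d$ by
\begin{equation}\label{Ld}
\Lambda_d^{-1}=\sup\big\{\|\sqrt WR_0(z)\sqrt W\|_{L^2\to L^2}:\ W\ge0,\ [W]\le1,\ z\notin\R\big\}.
\end{equation}
Lemma \ref{lem:Ld} shows that $0<\Lambda_d<1$ for $d\ge4$.

\begin{thm}\label{thm2}
Let $d\ge2$.
\begin{enumerate}
\item There is a complex-valued $\eta\in C^\infty\cap L^1(\R^d)$ with $\Lambda(\eta)=\Lambda_d$ such that \eqref{eq} is strongly ill-posed in every $H^\gamma$. Moreover, for each $\beta\in\R$, the data in $H^\beta$ that have a weak solution in some $H^\gamma$ form a meagre subset of $H^\beta$.
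\item There is a real-valued $\eta\in C^\infty\cap L^1(\R^d)$ with $\Lambda(\eta)=1$ such that \eqref{eq} is strongly ill-posed in $H^\gamma$ for every $\gamma\ne0$.
\end{enumerate}
\end{thm}

None of these constants can be lowered.

\begin{thm}\label{thm3}
Let $d\ge2$ and $\eta\in L^1+L^\infty(\R^d)$. Assume that $\Lambda(\eta)<\Lambda_d$, or that $\eta$ is real and $\Lambda(\eta)<1$. Then \eqref{eq} is globally well-posed in $H^\gamma$ for $|\gamma|\le1$. If $d\ge3$, this holds whenever
\begin{equation}\label{range}
|\gamma|\le2\quad\text{and}\quad|\gamma|<1+\tfrac{d-2}2\sqrt{1-\Lambda(\eta)}.
\end{equation}
If $\Lambda(\eta)<\Lambda_d$ and $u_0\in L^2$, then for each $T$ the function $U(t)u_0$ is the only solution in $C([0,T];L^2)$ with $|\eta|^{1/2}u\in L^2([0,T]\times\R^d)$.
\end{thm}

The results are collected in the following table.

\begin{center}
\renewcommand{\arraystretch}{1.35}
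\begin{tabular}{|c|c|c|c|}
\hline
&threshold, complex $\eta$&threshold, real $\eta$&range below the threshold\\\hline
$d=2$&$\Lambda=1$&$\Lambda=1$&$|\gamma|\le1$\\\hline
$d=3$&$\Lambda=1$&$\Lambda=1$&$|\gamma|<1+\frac12\sqrt{1-\Lambda}$\\\hline
$d\ge4$&$\Lambda=\Lambda_d<1$&$\Lambda=1$&\eqref{range}\\\hline
\end{tabular}
\end{center}

\begin{cor}\label{cor}
(1) Let $d\ge2$ and $1\le r\le\infty$. Every $\eta\in L^r+L^\infty(\R^d)$ gives well-posedness in some $H^\gamma$ if and only if $r\ge\frac d2$ and $r>1$.

(2) Let $\alpha\ge0$. Every $\eta\in L(\log L)^\alpha+L^\infty(\R^2)$ gives well-posedness in some $H^\gamma$ if and only if $\alpha\ge1$.
\end{cor}

\begin{remark}
\begin{enumerate}
\item The value $\gamma=0$ must be excluded in Theorem \ref{thm2}(2). For smooth real $\eta$, the operator $-\Delta-\eta$ on $C_c^\infty$ commutes with conjugation. It therefore has a self-adjoint extension, whose group solves \eqref{eq} for all $L^2$ data. The case $\gamma=0$ of Theorem \ref{thm1} relies on the singularity at the origin and on the requirement $\eta u\in L^1_{loc}$.
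\item For real $\eta$ and $|\gamma|\le1$, Theorem \ref{thm3} is the classical method of quadratic forms. For $d\ge3$ and $\Lambda(\eta)=0$, it contains the well-posedness results of \cite{BLW} at $r=\frac d2$. The optimality of the ranges of $\gamma$ is discussed in Section \ref{sec:opt}.
\item For $d\ge4$ we identify $\Lambda_d$ as a best constant and bound it explicitly, but we do not compute it.
\end{enumerate}
\end{remark}

\subsection{Difficulties and ideas of the proof}
In the plane, Plancherel's theorem in $t$ gives $\sup_x\|e^{it\Delta}f(x)\|_{L^2_t}\lesssim\|f\|_2$. Hence
\[
\Big\|\int_0^te^{-i\tau\Delta}\big(\eta\,e^{i\tau\Delta}f\big)\,d\tau\Big\|_2\lesssim\|\eta\|_1\|f\|_2 .
\]
So the first iterate cannot detect ill-posedness in $L^2$, and we work with the full equation.

$\bullet$ \textit{Resonant bumps.} Flattening the singularity of the Green function of $-\Delta+\kappa^2$ produces an exact eigenfunction. Its potential has arbitrarily small mass and is bounded by $(1+\delta)h$. This is a form of the approximation of point interactions by resonant potentials \cite{AGHH}. We place such bumps far apart, as B\"ogli \cite{Bo} did to produce complex eigenvalues, and use the solutions of the one-bump problems as test functions.

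$\bullet$ \textit{Real potentials.} Here no eigenvalue produces growth. We build a positive ground state whose mass is split between two distant frequency ranges. Time averages of the flow converge to the projection onto it, so the flow must move mass between these ranges. For $\gamma=0$ we use a radial singularity at which all nonzero radial zero-energy solutions $Y$ have $\eta Y\notin L^1_{loc}$.

$\bullet$ \textit{Well-posedness.} We use Kato's smooth perturbation method \cite{Ka}. The resolvent bound comes from \cite{KRS} for $d\ge4$, as in \cite{Fr}, and from a pointwise comparison of kernels for $d\le3$, as in \cite{FKV}. To reach $H^1$ we prove a square root estimate for complex potentials; see \cite{GHN,Ba} for results of this type under other hypotheses. Sharp constants for weak $L^{d/2}$ potentials go back to \cite{KPS}, and the exponent in \eqref{range} is the one known for inverse-square potentials \cite{KMVZZ}.

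\subsection{Organization of the paper}
Section 2 contains notation and basic lemmas. Theorems \ref{thm2}, \ref{thm1} and \ref{thm3} are proved in Sections 3, 4 and 5, respectively. Section 5 does not depend on Sections 3 and 4.

\section{Preliminary}

\subsection{Notations}
The pairing $\langle f,g\rangle=\int fg$ is bilinear, and $\|\cdot\|_p$ is the $L^p$ norm. Put
\[
s=\log\frac1{|x|}\quad(d=2),\qquad s=|x|^{2-d}\quad(d\ge3),
\]
and define $c_d$ by $-\Delta s=c_d\delta_0$. Where $s>0$ and $x\ne0$, we have
\begin{equation}\label{sfacts}
h=\frac{|\nabla s|^2}{4s^2},\qquad \Delta\big(f(s)\big)=4s^2h\,f''(s),\qquad\int_{B_\rho}h=\frac{c_d}{4s(\rho)}.
\end{equation}
The weight $h$ is radially decreasing on $\{s\ge1\}$. Hence, for $S\ge1$,
\begin{equation}\label{dom}
|V|\le b\,h\,1_{\{s\ge S\}}\quad\Longrightarrow\quad[V]\le b,\quad\|V\|_1\le\frac{b\,c_d}{4S}.
\end{equation}

For $V\in C_c^\infty$ let $U_V(t)=e^{it(\Delta+V)}$. These operators are symmetric for $\langle\cdot,\cdot\rangle$. If $g\in\Sc$, then $t\mapsto U_V(t)g$ is smooth with values in $\Sc$. This follows from Duhamel's formula in the spaces $\{f:x^\alpha\partial^\beta f\in L^2,\ |\alpha|+|\beta|\le k\}$.

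For $\lambda\ge1$ write $V^\lambda=\lambda^2V(\lambda\,\cdot)$ and $g_\lambda=\lambda^{d/2}g(\lambda\,\cdot)$. Then $U_{V^\lambda}(t)g_\lambda=(U_V(\lambda^2t)g)_\lambda$ and $m_{V^\lambda}(\rho)=\lambda^{2-d}m_V(\lambda\rho)$. Consequently
\begin{equation}\label{scal}
\|V^\lambda\|_1=\lambda^{2-d}\|V\|_1,\qquad
[V^\lambda]\le\begin{cases}[V]+\|V\|_1\log\lambda,&d=2,\\ [V],&d\ge3.\end{cases}
\end{equation}

Let $f^*$ be the symmetric decreasing rearrangement of $|f|$. We use the rearrangement inequalities of Hardy--Littlewood, Riesz and P\'olya--Szeg\H{o} \cite{LL}. The first of these and the layer cake formula give, for $g\ge0$,
\begin{equation}\label{HL}
m_W(\rho)\le\int_{B_\rho}g\ \text{ for all }\rho>0\quad\Longrightarrow\quad\int|Wf|\le\int W^*f^*\le\int gf^*.
\end{equation}

\subsection{Basic lemmas}
The first lemma shows that the sizes of bumps living at very different scales do not add up.

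\begin{lem}\label{lem:sum}
(1) Let $V\in L^\infty$ and $\delta>0$. There is $\ep>0$ such that $\|\zeta\|_1\le\ep$ implies
\[
\big[\,|V|+|\zeta|\,\big]\le\max\{[V],[\zeta]\}+\delta.
\]
(2) Let $\zeta_j\in L^\infty$ satisfy $[\zeta_j]\le b+2^{-j}$. There are $\ep_j>0$, depending only on $\zeta_1,\dots,\zeta_{j-1}$, such that if $\|\zeta_j\|_1\le\ep_j$ for all $j$, then $\sum\zeta_j\in L^1$ and $\Lambda(\sum\zeta_j)\le b$.
\end{lem}

\begin{proof}
(1) Choose $\rho_1$ with $F_V(\rho)\le\delta$ for $\rho\le\rho_1$. For $\rho\ge\rho_1$ we have $F_\zeta(\rho)\le\ep/\int_{B_{\rho_1}}h$, which is at most $\delta$ for small $\ep$.

(2) Choose $\ep_j\le2^{-j}$ so that (1) applies with $\delta=2^{-j}$ to $V=\sum_{i=k}^{j-1}|\zeta_i|$ for every $k<j$. By induction, $[\sum_{i=k}^j|\zeta_i|]\le b+\sum_{i=k}^j2^{-i}$. Monotone convergence gives $[\sum_{i\ge k}|\zeta_i|]\le b+2^{1-k}$. Since $\Lambda$ ignores bounded functions, we may let $k\to\infty$.
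\end{proof}

\begin{lem}\label{lem:w}
For $\delta>0$ there are $L\ge2$ and a smooth, concave, nondecreasing function $w$ on $(0,\infty)$ such that $w(y)=y$ near $(0,1]$, $w$ is constant on $[L,\infty)$, and $4y^2|w''|\le(1+\delta)w$.
\end{lem}

\begin{proof}
The real solutions of $4y^2w''+(1+\delta)w=0$ are multiples of $\sqrt y\cos(\frac{\sqrt\delta}2\log y+c)$. Choose $L\ge2$ and $\chi\in C_c^\infty((1,L))$, $0\le\chi\le1$, such that $\chi=1$ on an interval where each of them has two zeros. For $0\le\theta\le1$, let $w_\theta$ solve
\[
4y^2w_\theta''+\theta(1+\delta)\chi w_\theta=0,\qquad w_\theta(y)=y\ \text{ for }y\le1.
\]
The continuous function $\theta\mapsto\min_{[1,L]}w_\theta'$ equals $1$ at $\theta=0$. By Rolle's theorem it is nonpositive at $\theta=1$. Take $\theta$ where it vanishes. Then $w_\theta\ge1$ on $[1,L]$, so $w_\theta$ is concave there, and therefore $w_\theta'(L)=0$.
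\end{proof}

For $\re\kappa>0$, let $G_\kappa$ be $c_d$ times the convolution kernel of $(-\Delta+\kappa^2)^{-1}$. It is radial, smooth away from $0$, and exponentially decaying with its derivatives. As a function of $s$ it satisfies $G_\kappa/s\to1$ and $\partial_sG_\kappa\to1$ as $s\to\infty$. Also $G_1>0$, $G_1\in L^1$, and $G_1\in L^2$ exactly when $d\le3$.

\begin{lem}[Resonant bumps]\label{lem:bump}
Fix $\re\kappa>0$ and $\delta>0$. For all large $S$ there are $V_S\in C_c^\infty$ and $\varphi_S\in\Sc$ such that $\varphi_S=G_\kappa$ on $\{s\le S\}$ and
\[
(-\Delta+\kappa^2)\varphi_S=V_S\varphi_S,\qquad[V_S]\le1+\delta,\qquad\|V_S\|_1\lesssim S^{-1},\qquad\|\varphi_S\|_{H^k}\le e^{C_kS}.
\]
If $\kappa=1$, then $V_S$ is real and $\min\{G_1,1\}\le\varphi_S\le2G_1$.
\end{lem}

\begin{proof}
Regard $G=G_\kappa$ as a function of $s$. By \eqref{sfacts}, $sG''=\kappa^2G/(4sh)\to0$ as $s\to\infty$. Hence $e_S(y)=S^{-1}G(Sy)-y$ tends to $0$ in $C^2([1,2])$.

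Take $w$ from Lemma \ref{lem:w} with $\delta/2$ in place of $\delta$. Let $0\le\chi\le1$ be smooth, equal to $1$ near $y=1$ and to $0$ for $y\ge2$. On $\{s\ge S\}$ set
\[
\Phi=w+\chi e_S,\qquad y=s/S,\qquad\varphi_S=S\Phi(y),\qquad V_S=\kappa^2-4h\,y^2\,\frac{\Phi''(y)}{\Phi(y)}.
\]
Elsewhere set $\varphi_S=G$ and $V_S=0$. The two definitions agree near $s=S$, and $\varphi_S$ is constant on $\{s\ge LS\}$. So both functions are smooth, and the equation follows from \eqref{sfacts}.

For $y\ge1$ we have $1\le w\le y$, and thus $|4y^2\Phi''/\Phi|\le1+\delta/2+o(1)$ as $S\to\infty$. Since $h\to\infty$ at the origin, $|V_S|\le(1+\delta)h$ on $\{s\ge S\}$ for large $S$. Now \eqref{dom} gives the bounds on $V_S$.

On $\{s\le LS\}$ we have $|x|\ge e^{-LS}$, and each derivative of $s$ and $G$ grows at most like a power of $1/|x|$ at the origin. This gives the $H^k$ bound. The last assertion follows from $1\le w\le y$ and $G/s\to1$.
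\end{proof}

\begin{lem}\label{lem:Ld}
For $d\ge4$ we have $0<\Lambda_d\le\dfrac{2\sqrt{(d-1)(d-3)}}{(d-2)^2}<1$.
\end{lem}

\begin{proof}
By \cite{KRS}, $\|R_0(z)\|_{L^p\to L^q}$ is bounded uniformly in $z$ when $\frac1p-\frac1q=\frac2d$ and $\frac{2d}{d+3}<p<\frac{2d}{d+1}$. Real interpolation gives a uniform bound from $L^{\frac{2d}{d+2},2}$ to $L^{\frac{2d}{d-2},2}$. If $[W]\le1$, then $\|\sqrt W\|_{L^{d,\infty}}\lesssim1$. H\"older's inequality in Lorentz spaces now shows that $\Lambda_d>0$.

Let $b$ be the claimed upper bound, and put $\nu=\frac{d-2}2$ and $\alpha=\frac12(\sqrt{4\nu^2-1}-1)>0$. Then $\alpha^2=\nu^2(1-b)$ and $(\alpha+1)^2=\nu^2(1+b)$. With $r=|x|$, Bessel's equation shows that
\[
\phi=r^{-\nu}\big(J_\alpha(r)+iJ_{\alpha+1}(r)\big)\quad\text{solves}\quad(-\Delta-1)\phi=bh\bar\phi .
\]
The Bessel asymptotics give $\sqrt h\,\phi\in L^2$ and
\[
E:=\partial_r\phi+\tfrac{d-1}{2r}\phi-i\phi=O(r^{-\frac{d+1}2})\quad\text{as }r\to\infty.
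\]
The function $\phi_\ep=e^{-\ep r}\phi$ belongs to $H^1$ and satisfies
\[
\big(-\Delta-(1+i\ep)^2\big)\phi_\ep=bh\bar\phi_\ep+2\ep e^{-\ep r}E,\qquad\|h^{-1/2}\ep e^{-\ep r}E\|_2\lesssim\sqrt\ep .
\]
Taking $W=h$ in \eqref{Ld}, we get $\Lambda_d\|\sqrt h\,\phi_\ep\|_2\le b\|\sqrt h\,\phi_\ep\|_2+O(\sqrt\ep)$. Let $\ep\to0$.
\end{proof}

\section{Smooth potentials: the proof of Theorem \ref{thm2}}

\subsection{A criterion for ill-posedness}

\begin{lem}\label{lem:crit}
Let $t_j\to0$ and $f_j\in H^{-\beta}\cap H^{-\gamma}$ with $\|f_j\|_{H^{-\beta}}\to\infty$. Suppose that, for all large $j$, every weak solution in $H^\gamma$ on $[0,t_j]$ satisfies
\begin{equation}\label{crit}
|\langle u_0,f_j\rangle|\le2\sup_{[0,t_j]}\|u\|_{H^\gamma}.
\end{equation}
Then the data in $H^\beta$ that have a weak solution in $H^\gamma$ form a meagre set. If $\beta=\gamma$, then \eqref{eq} is strongly ill-posed in $H^\gamma$.
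\end{lem}

\begin{proof}
Such data lie in $\{u_0\in H^\beta:\sup_j|\langle u_0,f_j\rangle|<\infty\}$, which is meagre by the Banach--Steinhaus theorem. If $\beta=\gamma$, put $a_j=\|f_j\|_{H^{-\gamma}}^{1/2}$ and choose $u_{0,j}\in C_c^\infty$ with $\|u_{0,j}\|_{H^\gamma}=a_j^{-1}$ and $|\langle u_{0,j},f_j\rangle|\ge a_j/2$.
\end{proof}

\begin{lem}\label{lem:glue}
Let $V\in C_c^\infty$, $g\in\Sc\setminus\{0\}$, $t_0>0$ and $k\in\mathbb N$. The following holds for all large $\rho$. If $\eta=V(\cdot-x_0)$ on $x_0+B_\rho$ and $|\gamma|\le k$, then every weak solution in $H^\gamma$ on $[0,t_0]$ satisfies
\[
\big|\big\langle u_0,(U_V(t_0)g)(\cdot-x_0)\big\rangle\big|\le2\|g\|_{H^{-\gamma}}\sup_{[0,t_0]}\|u\|_{H^\gamma}.
\]
\end{lem}

\begin{proof}
We may take $x_0=0$. Let $\psi(t)=U_V(t_0-t)g$ and $\chi_\rho=\chi(\cdot/\rho)$, where $\chi\in C_c^\infty(B_1)$ equals $1$ near $0$. The equation gives
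\[
\frac d{dt}\langle u,\chi_\rho\psi\rangle=i\big\langle u,[\Delta,\chi_\rho]\psi\big\rangle .
\]
The set $\psi([0,t_0])$ is bounded in $\Sc$. So $[\Delta,\chi_\rho]\psi$ and $(1-\chi_\rho)\psi$ tend to $0$ in $H^k$ as $\rho\to\infty$, uniformly in $t$. For large $\rho$ we obtain
\[
|\langle u_0,\psi(0)\rangle-\langle u(t_0),g\rangle|\le\|g\|_{H^{-k}}\sup_{[0,t_0]}\|u\|_{H^{-k}},
\]
and the lemma follows.
\end{proof}

\subsection{Complex building blocks}

\begin{prop}\label{prop:C}
For $j\ge1$ and $\ep>0$ there are $V\in C_c^\infty$ and $g\in\Sc\setminus\{0\}$ with
\[
[V]\le\Lambda_d+2^{-j},\qquad\|V\|_1\le\ep,\qquad\|U_V(1/j)g\|_{H^{-j}}\ge j\|g\|_{H^j}.
\]
\end{prop}

\begin{proof}
Suppose that $(-\Delta-V)\varphi=z\varphi$, with $V\in C_c^\infty$ and $0\ne\varphi\in\Sc$. Since $\|f\|_2^2\le\|f\|_{H^j}\|f\|_{H^{-j}}$, we have
\begin{equation}\label{grow}
\frac{\|U_{V^\lambda}(1/j)\varphi_\lambda\|_{H^{-j}}}{\|\varphi_\lambda\|_{H^j}}\ge e^{\lambda^2\im z/j}\,\lambda^{-2j}\,\frac{\|\varphi\|_2^2}{\|\varphi\|_{H^j}^2}.
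\end{equation}

Let $d=2,3$. Apply Lemma \ref{lem:bump} with $\kappa=e^{-i\pi/4}$ and $\delta=2^{-j-1}$, so that $z=i$, and take $\lambda=S$. The right side of \eqref{grow} is $\gtrsim S^{-2j}e^{S^2/j-2C_jS}$, which tends to infinity. Since $\|V_S\|_1\log S\to0$, \eqref{scal} gives the other two bounds for large $S$.

Let $d\ge4$. By \eqref{scal} and \eqref{grow}, it suffices to find one $V\in C_c^\infty$ with $[V]\le\Lambda_d+2^{-j}$ and an eigenvalue with $\im z>0$; we then let $\lambda\to\infty$. By truncation and by taking adjoints in \eqref{Ld}, there are a bounded, compactly supported $W\ge0$ with $[W]\le1$ and a point $z$ with $\im z>0$ such that
\[
\mathcal K=\sqrt WR_0(z)\sqrt W,\qquad k=\|\mathcal K\|,\qquad k^{-1}<\Lambda_d+2^{-j}.
\]
The operator $\mathcal K$ is compact and has a symmetric kernel. So the antilinear map $Jf=\overline{\mathcal Kf}$ satisfies $J^2=\mathcal K^*\mathcal K$, and there is $f\ne0$ with $J^2f=k^2f$. Put $f_1=Jf+kf$, or $f_1=if$ if that sum vanishes. Then $f_1\ne0$ and $Jf_1=kf_1$.

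The function $\phi=R_0(z)\sqrt Wf_1$ satisfies $\sqrt W\phi=k\bar f_1\ne0$. Therefore
\[
(-\Delta-z)\phi=k^{-1}W\bar\phi=V_0\phi,\qquad V_0:=k^{-1}W\,\frac{\bar\phi}\phi\,1_{\{\phi\ne0\}},\qquad[V_0]\le k^{-1}.
\]
Let $V_n\in C_c^\infty$ be mollifications of $V_0$. Then $[V_n]\le[V_0]$ and $V_n\to V_0$ in $L^d$. By Sobolev's inequality, the compact operators $R_0(z)V_n$ converge in norm on $L^2$ to $R_0(z)V_0$, which has the eigenvalue $1$. Hence they have eigenvalues $\theta_n\to1$. For large $n$ take $V=V_n/\theta_n$. The eigenfunction is smooth, and it is the image under $R_0(z)$ of a function in $C_c^\infty$. So it belongs to $\Sc$.
\end{proof}

\subsection{Real building blocks}

\begin{prop}\label{prop:R}
For $j\ge1$ and $\ep>0$ there are a real $V\in C_c^\infty$, numbers $t_0\in(0,1/j]$ and $R\ge1$, and $g_\pm\in\Sc$ with $\|g_\pm\|_2=1$, such that
\[
[V]\le1+2^{-j},\qquad\|V\|_1\le\ep,\qquad\supp\widehat g_-\subset\{|\xi|\le R\},\qquad\supp\widehat g_+\subset\{|\xi|\ge jR\},
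\]
and $|\langle U_V(t_0)g_-,g_+\rangle|\ge\frac1{20}$.
\end{prop}

\begin{proof}
We use Lemma \ref{lem:bump} with $\kappa=1$ and $\delta=2^{-j-2}$, and write $G=G_1$. Consider a finite sum $\phi=\sum_ka_k\varphi_{S_k}(\cdot-y_k)$ with $a_k>0$. It is positive and solves $(-\Delta+1)\phi=V\phi$, where
\begin{equation}\label{conv}
V=\frac1\phi\sum_ka_k(V_{S_k}\varphi_{S_k})(\cdot-y_k)\in C_c^\infty,\qquad|V|\le\sum_k|V_{S_k}(\cdot-y_k)|.
\end{equation}
If $S_1,S_2,\dots$ are chosen successively large enough, Lemma \ref{lem:sum}(1) gives $[V]\le1+2\delta$.

\emph{Step 1: a ground state with two scales.} We find $\varrho>0$ and positive $\phi_\pm$ with $\|\phi_\pm\|_2=1$ such that
\begin{equation}\label{two}
\|1_{\{|\nabla|\ge\varrho\}}\phi_-\|_2<\tfrac1{10},\qquad\|1_{\{|\nabla|\le j\varrho\}}\phi_+\|_2<\tfrac1{10}.
\end{equation}
We then put $\phi=\phi_-+\phi_+$.

Let $d\ge4$. Take $\phi_-=\varphi_{S_1}/\|\varphi_{S_1}\|_2$, then $\varrho$ large, and then $\phi_+=\varphi_{S_2}/\|\varphi_{S_2}\|_2$ with $S_2$ large. The second bound in \eqref{two} holds because $\|\varphi_S\|_1\le2\|G\|_1$, while $\|\varphi_S\|_2\to\infty$. For all $n$ put $\phi_n=\phi$, and let $V_n$ be the potential \eqref{conv}.

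Let $d=2,3$. Take $\phi_+=G/\|G\|_2$, and then $\varrho$ small. For $0\le\theta\in C_c^\infty\setminus\{0\}$ and large $\ell$, the normalization of $G*\theta(\cdot/\ell)$ satisfies the first bound in \eqref{two}. Approximating the convolution by Riemann sums, we may take for $\phi_-$ a finite positive combination of translates of $G$. Thus $\phi=\sum_ka_kG(\cdot-y_k)$. Let $\phi_n=\sum_ka_k\varphi_{S_k}(\cdot-y_k)$, with $S_k\ge n$ chosen successively large, and let $V_n$ be given by \eqref{conv}. Then $\|V_n\|_1\to0$, and $\phi_n\to\phi$ in $L^2$ by dominated convergence.

In both cases, $\phi_n\to\phi$ in $L^2$, the functions $1/\phi_n$ are locally bounded uniformly in $n$, and $[V_n]\le1+2\delta$. By \eqref{two} there are $g_\pm\in\Sc$ with $\|g_\pm\|_2=1$ and $|\langle g_\pm,\phi\rangle|\ge\frac12$, such that $\widehat g_-$ is supported in $\{|\xi|\le\varrho\}$ and $\widehat g_+$ in $\{|\xi|\ge j\varrho\}$.

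\emph{Step 2: averaging in time.} Choose $T_n\to\infty$, so slowly that $\|V_n\|_1\log T_n\to0$ if $d=2$. Put $A_n=-\Delta+1-V_n$ and
\[
v_n=\frac1{T_n}\int_0^{T_n}e^{-itA_n}g_-\,dt.
\]
Since $A_n$ is self-adjoint and $A_n\phi_n=0$,
\[
\|v_n\|_2\le1,\qquad\|A_nv_n\|_2\le2/T_n,\qquad\langle v_n,\phi_n\rangle=\langle g_-,\phi_n\rangle.
\]
For $v\in C_c^\infty$, integration by parts gives $\int\phi_n^2|\nabla(v/\phi_n)|^2=\langle A_nv,\bar v\rangle$. By approximation and Fatou's lemma,
\[
\int\phi_n^2\,|\nabla(v_n/\phi_n)|^2\le\langle A_nv_n,\bar v_n\rangle\le2/T_n .
\]
So $v_n/\phi_n$ is bounded in $L^2_{loc}$, and its gradient tends to $0$ in $L^2_{loc}$. By Poincar\'e's inequality, a subsequence converges in $L^2_{loc}$ to a constant $c$. Along it, $v_n\to c\phi$ in $L^1_{loc}$, and hence weakly in $L^2$. Pairing with $\phi_n$ gives $c=\langle g_-,\phi\rangle/\|\phi\|_2^2$. As $\|\phi\|_2\le2$,
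\[
\lim|\langle v_n,g_+\rangle|=\frac{|\langle g_-,\phi\rangle\langle\phi,g_+\rangle|}{\|\phi\|_2^2}\ge\frac1{16}.
\]
For large $n$ in the subsequence, there is therefore $\tau_n\in(0,T_n]$ with $|\langle U_{V_n}(\tau_n)g_-,g_+\rangle|\ge\frac1{20}$.

\emph{Step 3: scaling.} Take $\lambda=T_n$, $V=V_n^\lambda$, $t_0=\tau_n/\lambda^2$ and $R=\lambda\varrho$, and replace $g_\pm$ by $(g_\pm)_\lambda$. By \eqref{scal}, all the assertions hold for large $n$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}\label{sec:pf2}
We choose blocks $V_j$ and points $x_j$ inductively. For part (1) the blocks come from Proposition \ref{prop:C}, and for part (2) from Proposition \ref{prop:R}. In both cases $\ep=\ep_j$ is given by Lemma \ref{lem:sum}(2). Let $t_j\le1/j$ be the time associated with $V_j$. Choose $\rho_j$ with $\supp V_j\subset B_{\rho_j}$, so large that Lemma \ref{lem:glue} applies with $k=j$ to $g_j$, respectively to both $g_{\pm,j}$. Choose $x_j$ so that the ball $x_j+B_{\rho_j}$ misses $B_j$ and all earlier balls. Then
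\[
\eta=\sum_jV_j(\cdot-x_j)\in C^\infty\cap L^1,
\]
with $\Lambda(\eta)\le\Lambda_d$ in part (1) and $\Lambda(\eta)\le1$ in part (2).

(1) Put $f_j=(U_{V_j}(t_j)g_j)(\cdot-x_j)/\|g_j\|_{H^j}$. Then \eqref{crit} holds for $j\ge|\gamma|$, and $\|f_j\|_{H^{-\beta}}\ge j$ for $j\ge\beta$. Apply Lemma \ref{lem:crit}. The sequence $f_j$ does not depend on $\gamma$, so one meagre subset of $H^\beta$ serves for all $\gamma$.

(2) For $\gamma>0$ put $f_j=(U_{V_j}(t_j)g_{+,j})(\cdot-x_j)/\|g_{+,j}\|_{H^{-\gamma}}$. Then \eqref{crit} holds for $j\ge\gamma$. Pairing with $g_{-,j}(\cdot-x_j)$ and using the symmetry of $U_{V_j}$, we find
\[
\|f_j\|_{H^{-\gamma}}\ge\frac1{20\,\|g_{-,j}\|_{H^\gamma}\|g_{+,j}\|_{H^{-\gamma}}}\ge\frac1{20}\Big(\frac j2\Big)^\gamma.
\]
For $\gamma<0$, exchange $g_{+,j}$ and $g_{-,j}$ to get the lower bound $\frac1{20}(j/2)^{|\gamma|}$. Apply Lemma \ref{lem:crit}.

In both parts, the bound on $\Lambda(\eta)$ is an equality. Otherwise Theorem \ref{thm3} would give a solution for every datum in $H^1$.\qed

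\section{The planar endpoint: the proof of Theorem \ref{thm1}}

In this section $d=2$. It remains to treat $\gamma=0$ with a real potential.

\subsection{Ill-posedness in $L^2$}

\begin{prop}\label{prop:L2}
Let $q\in C^\infty\cap L^1([0,\infty))$ be real and vanish on $[0,1]$. Suppose that every nonzero solution of
\begin{equation}\label{ode}
Y''+qY=0
\end{equation}
satisfies $\int_0^\infty|qY|\,ds=\infty$, and that $Y$ and $Y'$ grow at most polynomially. If $\eta=|x|^{-2}q(s)$ on $B_1$, then \eqref{eq} is strongly ill-posed in $L^2$.
\end{prop}

\begin{proof}
On radial functions in $B_1\setminus\{0\}$ we have $\Delta+\eta=e^{2s}(\partial_s^2+q)$, and the area element is $2\pi e^{-2s}ds$. Fix solutions $Y_1,Y_2$ of \eqref{ode} with $Y_1Y_2'-Y_2Y_1'=1$.

\emph{Step 1: solutions are small at the origin.} Let $u$ be a weak solution in $L^2$ on $[0,T]$, and let $\theta\in C_c^\infty((0,T))$. Denote by $v(s)$ and $f(s)$ the angular means of $\int\theta u\,dt$ and $i\int\theta'u\,dt$. Then
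\[
v''+qv=e^{-2s}f,\qquad e^{-s}f\in L^2(0,\infty),\qquad\int_0^\infty|qv|\,ds<\infty,
\]
the last because $\eta u\in L^1_{loc}$. The particular solution
\[
v_1(s)=\int_s^\infty\big(Y_1(s)Y_2(\tau)-Y_2(s)Y_1(\tau)\big)e^{-2\tau}f(\tau)\,d\tau
\]
satisfies $|v_1|+|v_1'|\lesssim e^{-s/2}$. The difference $v-v_1$ solves \eqref{ode}, and $q(v-v_1)$ is integrable. By hypothesis, $v=v_1$.

\emph{Step 2: test functions.} For $\omega\ge1$, let $\phi$ be the radial solution of $(\Delta+\eta+i\omega)\phi=0$ in $B_1\setminus\{0\}$ that equals $K_0(e^{-i\pi/4}\sqrt\omega\,|x|)$ for $|x|\ge1/e$. Here $K_0$ is the Macdonald function. Write $(\phi,\phi')=a_1(Y_1,Y_1')+a_2(Y_2,Y_2')$. Then $|a'|\lesssim_\omega e^{-s}|a|$, so $a$ is bounded. Hence $\phi$ and $\phi'$ grow at most polynomially in $s$, and $\phi\in L^2(B_1)$.

Take a radial $\chi\in C_c^\infty(B_1)$ equal to $1$ on $B_{3/4}$, and put $\psi=\chi\phi$ and $E=[\Delta,\chi]\phi$. From $K_0(\zeta)\sim\sqrt{\pi/(2\zeta)}\,e^{-\zeta}$ and the corresponding formula for $K_0'$, we get
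\[
\|E\|_2\lesssim\omega^{1/2}e^{-\frac34\sqrt{\omega/2}},\qquad\|\psi\|_{L^2(2/5<|x|<1/2)}\gtrsim\omega^{-1/4}e^{-\frac12\sqrt{\omega/2}}.
\]
Thus $\|E\|_2\le\|\psi\|_2$ for large $\omega$.

\emph{Step 3: conclusion.} The Wronskian $v'\psi-v\psi'$ vanishes near $s=0$. By Steps 1 and 2, it tends to $0$ as $s\to\infty$. Integrating its derivative gives
\[
i\int\theta'\langle u,\psi\rangle\,dt=\int\theta\,\langle u,-i\omega\psi+E\rangle\,dt .
\]
Since $\theta$ is arbitrary, $\frac d{dt}\langle u,\psi\rangle=\omega\langle u,\psi\rangle+i\langle u,E\rangle$. Solving backwards from $t=T$, we obtain
\[
|\langle u_0,\psi\rangle|\le\big(e^{-\omega T}+\omega^{-1}\big)\|\psi\|_2\sup_{[0,T]}\|u\|_2 .
\]
Lemma \ref{lem:crit} now applies with $\omega=j$, $t_j=T=j^{-1/2}$ and $f_j=j\psi/\|\psi\|_2$.
\end{proof}

\begin{remark}
An explicit example is $\eta=|x|^{-2}(\log\frac1{|x|})^{-4/3}$ near the origin, cut off radially inside $B_{1/e}$. For large $s$, \eqref{ode} then has the solutions $(1\mp iy)e^{\pm iy}$ with $y=3s^{1/3}$, and the hypotheses are easily checked. This potential is integrable, but $\Lambda(\eta)=\infty$. The next lemma lets us reach $\Lambda(\eta)=1$.
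\end{remark}

\subsection{Construction at the threshold}

\begin{lem}\label{lem:q}
Let $q_0\in C_c^\infty((1,\infty))$ be real, and let $\delta,M>0$ and $S_0\ge1$. There is a real $\tilde q\in C_c^\infty((S_0,\infty))$, supported to the right of $\supp q_0$, with $|\tilde q|\le(1+\delta)/(4s^2)$ and the following property. Every real solution of $Y''+(q_0+\tilde q)Y=0$ with $Y(0)^2+Y'(0)^2=1$ satisfies $\sup_{s\ge0}|Y'|>M$.
\end{lem}

\begin{proof}
Let $q$ be real with compact support. The solution of \eqref{ode} with Cauchy data $p\in\R^2$ at $s=0$ equals $\ell(p)s+k(p)$ for large $s$. Here $\ell$ and $k$ are independent linear functionals. We change the final slope $\ell$ by two operations, each of which adds to $q$ a term supported in $(S,\infty)$, with $S$ as large as we like.

\emph{Amplification.} Let $\chi\in C_c^\infty((1,\infty))$ with $0\le\chi\le1$, and consider $4y^2Z''=\chi Z$. The solution equal to $y$ on $(0,1]$ is convex and at least $y$. So its final slope satisfies $a\ge1+\int\chi(y)\frac{dy}{4y}$, which can be made arbitrarily large. Let $a'$ be the final slope of the solution equal to $1$ on $(0,1]$. Adding $-\chi(s/S)/(4s^2)$ to $q$ replaces $\ell$ by $a\ell+a'k/S$. This tends to $a\ell$ as $S\to\infty$.

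\emph{Rotation.} Suppose that $\ell(p_0)\ne0$. The solution with data $p_0$ is eventually a multiple of $s+c$ for some $c\in\R$. Take $w$ from Lemma \ref{lem:w} with $\delta/2$, and add to $q$ the function
\[
-\frac{w''(s/S)}{S\,(Sw(s/S)+c)}\,1_{\{s\ge S\}}.
\]
For large $S$ it is smooth and bounded by $(1+\delta)/(4s^2)$. The solution continues as a multiple of $Sw(s/S)+c$, which is eventually constant. So the new slope functional has kernel $\R p_0$.

Starting from $q_0$, amplify to obtain $\ell_1$ with $\ell_1(p_0)>M$ for some unit vector $p_0$. Next, rotate to obtain $\ell_2$ with kernel $\R p_0$. Then $\ell_2$ does not vanish on the compact set $\{|p|=1,\ |\ell_1(p)|\le M\}$. Amplify once more to obtain $\ell_3$ with $|\ell_3|>M$ on that set. The derivative of the solution with data $p$ takes both values $\ell_1(p)$ and $\ell_3(p)$, which proves the lemma.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}]
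We define $\zeta_j$ inductively, with $[\zeta_j]\le1+2^{-j}$ and with $\|\zeta_j\|_1\le\ep_j$ as in Lemma \ref{lem:sum}(2).

For even $j$, let $\zeta_j=V_j(\cdot-x_j)$ be a real block, placed as in Section \ref{sec:pf2}. For odd $j$, let $\zeta_j=|x|^{-2}q_j(s)$, where $q_j$ is given by Lemma \ref{lem:q} with $q_0$ the sum of the earlier $q_i$, with $\delta=2^{-j}$ and $M=j$, and with $S_0\ge j$ large. The required bounds follow from \eqref{dom}.

Then $\eta=\sum\zeta_j$ is real, integrable and smooth away from $0$, and $\Lambda(\eta)\le1$. The argument of Section \ref{sec:pf2} uses only the values of $\eta$ on the balls $x_j+B_{\rho_j}$. It gives strong ill-posedness for every $\gamma\ne0$, and also $\Lambda(\eta)=1$.

On $B_1$ we have $\eta=|x|^{-2}q(s)$, where $q=\sum q_j$ and $|q|\le s^{-2}$. In the variable $\log s$, the pair $(Y,sY')$ solves a linear system with bounded coefficients. So $Y$ and $Y'$ grow at most polynomially. Each $q_j$ lies to the right of the earlier ones, so Lemma \ref{lem:q} shows that every nonzero real solution has unbounded derivative. Hence $\int|qY|=\int|Y''|=\infty$. Taking real and imaginary parts extends this to complex solutions. Proposition \ref{prop:L2} now gives the case $\gamma=0$.
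\end{proof}

\section{Below the threshold: the proof of Theorem \ref{thm3}}

\subsection{Form and resolvent bounds}
Fix $b$ with $\Lambda(\eta)<b<1$. If $\Lambda(\eta)<\Lambda_d$, we also take $b<\Lambda_d$. Choose $\rho_0\le\frac12$ with $F_\eta\le b$ on $(0,\rho_0]$. For large $M$, put
\[
\eta_1=\eta1_{\{|\eta|>M\}},\qquad W=|\eta_1|,\qquad Q=|\eta|^{1/2}.
\]
As $M\to\infty$, both $\|W\|_1$ and $|\{W\neq0\}|$ tend to $0$. So for large $M$ we have $m_W(\rho)\le b\int_{B_\rho\cap B_{\rho_0}}h$ for all $\rho$. In particular $[W]\le b$, and \eqref{HL} gives
\[
\int W|f|^2\le b\int_{B_{\rho_0}}h\,(f^*)^2.
\]
For $d\ge3$ we apply Hardy's inequality to $f^*$. For $d=2$ we apply Leray's inequality $\int_{B_1}h|g|^2\le\|\nabla g\|_2^2$, valid on $H^1_0(B_1)$, to $g=\chi f^*$. Here $\chi\in C_c^\infty(B_1)$ is real and equals $1$ on $B_{1/2}$, with $0\le\chi\le1$, and
\[
\|\nabla(\chi f^*)\|_2^2=\int\chi^2|\nabla f^*|^2-\int\chi\Delta\chi\,(f^*)^2.
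\]
Together with the P\'olya--Szeg\H{o} inequality, this yields
\begin{equation}\label{form}
\int W|f|^2\le b\big(\|\nabla f\|_2^2+\mu_0\|f\|_2^2\big),
\end{equation}
where $\mu_0=0$ for $d\ge3$ and $\mu_0>0$ is an absolute constant for $d=2$. In particular, $Q$ is bounded from $H^1$ to $L^2$ and from $L^2$ to $H^{-1}$.

\begin{lem}\label{lem:BS}
If $b<\Lambda_d$, there is $\omega>0$ with $\theta_0:=\sup_{\im z=\omega}\|QR_0(z)Q\|<1$.
\end{lem}

\begin{proof}
We first show that, for large $M$, there is $b'<1$ with $\|\sqrt WR_0(z)\sqrt W\|\le b'$ whenever $\im z>\mu_0$.

For $d\ge4$, \eqref{Ld} gives this with $b'=b/\Lambda_d$. For $d=3$, the kernel of $R_0(z)$ is dominated by that of $(-\Delta)^{-1}$, so \eqref{form} gives $b'=b$. For $d=2$, the kernel is $\frac1{2\pi}K_0(\sqrt{-z}\,|x|)$, and
\[
|K_0(\zeta)|\le\log_+\frac1{|\zeta|}+C\quad(\re\zeta>0),\qquad\log_+\frac1y\le K_0(y)+C\quad(y>0).
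\]
So for $|z|\ge\mu_0$, the kernel is dominated by that of $R_0(-\mu_0)$ plus an absolute constant. By \eqref{form} we may take $b'=b+C\|W\|_1$, which is less than $1$ for large $M$.

For $\im z=\omega>\mu_0$, the resolvent identity gives
\[
\|\sqrt WR_0(z)\|^2=\|R_0(z)\sqrt W\|^2=\omega^{-1}\big\|\sqrt W\,\im R_0(z)\,\sqrt W\big\|\le\omega^{-1}.
\]
Since $0\le Q-\sqrt W\le\sqrt M$, we get $\|QR_0(z)Q\|\le b'+2\sqrt{M/\omega}+M/\omega$. Take $\omega$ large.
\end{proof}

Fix $\mu\ge1$ with $\int|\eta||f|^2\le b\langle A_0f,\bar f\rangle$, where $A_0=-\Delta+\mu$. Put
\[
A=A_0-\eta,\qquad A_*=A_0-|\eta|.
\]
By the Lax--Milgram theorem, $A$, $A_*$ and $A_0-\eta_1$ are isomorphisms from $H^1$ to $H^{-1}$. We use the same letters for the associated $m$-sectorial operators in $L^2$. The operator $A$ is symmetric for $\langle\cdot,\cdot\rangle$, and $A_*$ is self-adjoint with form domain $H^1$.

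\begin{lem}\label{lem:sqrt}
We have $D(A^{1/2})=H^1$, with equivalent norms.
\end{lem}

\begin{proof}
Let $\lambda\ge0$. The operator $R_\lambda=(A_0+\lambda)^{-1}$ has a positive kernel, and $\|R_\lambda^{1/2}\eta R_\lambda^{1/2}\|\le b$. The Neumann series $(A+\lambda)^{-1}=\sum_nR_\lambda(\eta R_\lambda)^n$ therefore gives
\[
|(A+\lambda)^{-1}f|\le(A_*+\lambda)^{-1}|f|.
\]
Let $\mathcal M$ be the Hardy--Littlewood maximal operator. The kernel of $\lambda R_\lambda$ is radially decreasing with integral at most $1$, and $A_0^{-1/2}$ has a positive kernel. Hence, for $g\in\Sc$,
\[
|R_\lambda A_0^{1/2}g|=|A_0^{-1/2}(g-\lambda R_\lambda g)|\le2A_0^{-1/2}\mathcal Mg .
\]
We insert these bounds in the formula $A^{-1/2}=\frac1\pi\int_0^\infty\lambda^{-1/2}(A+\lambda)^{-1}d\lambda$. This gives
\begin{align*}
\big|\big\langle(A^{-1/2}-A_0^{-1/2})f,A_0^{1/2}g\big\rangle\big|
&\le\frac1\pi\int_0^\infty\lambda^{-1/2}\big|\big\langle\eta(A+\lambda)^{-1}f,R_\lambda A_0^{1/2}g\big\rangle\big|\,d\lambda\\
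&\le2\int|\eta|\,\big(A_*^{-1/2}|f|\big)\big(A_0^{-1/2}\mathcal Mg\big)\,dx\lesssim\|f\|_2\|g\|_2 .
\end{align*}
So $A^{-1/2}$ is bounded from $L^2$ to $H^1$. Conversely, for $f\in D(A)$,
\[
|\langle A^{1/2}f,g\rangle|=|\langle Af,A^{-1/2}g\rangle|\lesssim\|f\|_{H^1}\|g\|_2.
\]
Since $D(A)$ is dense in $H^1$ and $A^{1/2}$ is closed, the lemma follows.
\end{proof}

\subsection{Global well-posedness for $|\gamma|\le1$}
Assume first that $\Lambda(\eta)<\Lambda_d$. Let
\[
\Gamma F(t)=i\int_0^te^{i(t-\tau)\Delta}F(\tau)\,d\tau .
\]
Take $F\in C_c^\infty((0,T);L^2)$ and $v=\Gamma QF$. Both $v$ and $\partial_tv=\Gamma Q\partial_tF$ are continuous and bounded in $H^{-1}$. Since $\Delta v=-i\partial_tv-QF$, the function $v$ is continuous and bounded in $H^1$.

The transform $\tilde v(z)=\int_0^\infty e^{izt}v\,dt$ satisfies $\tilde v=R_0(z)Q\tilde F$ for $\im z=\omega$. Plancherel's theorem and Lemma \ref{lem:BS} give the first of the bounds
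\begin{equation}\label{smooth}
\|e^{-\omega t}Q\Gamma QF\|_{L^2_{t,x}}\le\theta_0\|e^{-\omega t}F\|_{L^2_{t,x}},\qquad\sup_{[0,T]}\|\Gamma QF\|_2\le C_T\|F\|_{L^2_{t,x}},
\end{equation}
where $L^2_{t,x}=L^2([0,T]\times\R^d)$. The second follows from the first, because $\frac d{dt}\|v\|_2^2\le2\|F\|_2\|Qv\|_2$. By density, \eqref{smooth} holds for all $F\in L^2_{t,x}$, and $\Gamma QF\in C([0,T];L^2)$. The dual of the second bound is $\|Qe^{it\Delta}f\|_{L^2_{t,x}}\le C_T\|f\|_2$.

Write $\eta=\sigma Q^2$ with $|\sigma|=1$. A function $u\in C([0,T];L^2)$ with $Qu\in L^2_{t,x}$ solves \eqref{eq} if and only if $u=e^{it\Delta}u_0+\Gamma Q\sigma F$, where $F\in L^2_{t,x}$ solves
\[
F=Qe^{it\Delta}u_0+Q\Gamma Q\sigma F .
\]
By \eqref{smooth}, this equation has exactly one solution, for every $T$. We obtain the uniqueness statement of the theorem and a strongly continuous semigroup $U(t)$ on $L^2$.

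We next identify its generator $\mathcal G$. Let $v=\int_0^tU(\tau)u_0\,d\tau$. Then $Qv\in L^2$ and
\[
i(\Delta+\eta)v=U(t)u_0-u_0=\mathcal Gv.
\]
As $\eta v\in H^{-1}$, this gives $v\in H^1$, and so $v\in D(A)$. Such $v$ span a dense invariant subspace, which is a core for $\mathcal G$. Hence $\mathcal G\subset i(\mu-A)$. The two operators are equal, since $\lambda+i\mu$ lies in both resolvent sets for large $\lambda>0$.

If instead $\eta$ is real and $\Lambda(\eta)<1$, then $A$ is self-adjoint, and we set $U(t)=e^{it(\mu-A)}$.

In both cases $U(t)$ commutes with $A^{-1/2}$. By Lemma \ref{lem:sqrt}, it is a strongly continuous semigroup on $H^1$, and its orbits solve \eqref{eq}. Solutions in $C([0,T];H^1)$ are unique. In the first case this is because they satisfy $Qu\in L^2_{t,x}$, and in the second because they conserve mass.

Like $A$, the operators $U(t)$ are symmetric for $\langle\cdot,\cdot\rangle$. So bounds on $H^\gamma$ and on $H^{-\gamma}$ are equivalent. Interpolation and density give well-posedness for $|\gamma|\le1$.

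\subsection{Higher regularity for $d\ge3$}
Let $\gamma>1$ satisfy \eqref{range}, and put $a=\frac d2-\gamma$. Then $a(d-2-a)=\frac{(d-2)^2}4-(\gamma-1)^2$. So we may choose $b$ so close to $\Lambda(\eta)$ that
\[
0<a<d-2,\qquad\theta(a):=\frac{b(d-2)^2}{4a(d-2-a)}<1 .
\]
The quantity $\|f\|_{(a)}=\sup_\rho\big(m_f(\rho)\big/\int_{B_\rho}|x|^{-a}\big)$ is an equivalent norm on $L^{d/a,\infty}$. Two applications of \eqref{HL} give
\[
m_{Wf}(\rho)\le\int_{B_\rho}W^*f^*\le b\int_{B_\rho}hf^*\le b\,\frac{(d-2)^2}4\,\|f\|_{(a)}\int_{B_\rho}|x|^{-a-2}.
\]
Next, let $|E|\le|B_\rho|$. By Riesz's inequality, \eqref{HL}, and the identity $-\Delta|x|^{-a}=a(d-2-a)|x|^{-a-2}$,
\[
\int_E(-\Delta)^{-1}|g|\le\int g^*\,(-\Delta)^{-1}1_{B_\rho}\le\frac{\|g\|_{(a+2)}}{a(d-2-a)}\int_{B_\rho}|x|^{-a}.
\]
The kernel of $A_0^{-1}$ is dominated by that of $(-\Delta)^{-1}$. Hence $\mathcal T=A_0^{-1}\eta_1$ satisfies $\|\mathcal Tf\|_{(a)}\le\theta(a)\|f\|_{(a)}$. The same bound holds for nearby values of $a$. Real interpolation then gives $\|\mathcal T^n\|\le C\theta_1^n$ on $L^{d/a,2}$, for some $\theta_1<1$.

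Since $W\in L^{d/2,\infty}$, the Sobolev and H\"older inequalities in Lorentz spaces give bounded maps
\[
H^\gamma\hookrightarrow L^{\frac da,2}\xrightarrow{\ \eta_1\ }L^{\frac d{a+2},2}\hookrightarrow H^{\gamma-2}\xrightarrow{\ A_0^{-1}\ }H^\gamma .
\]
So $\sum\mathcal T^n$ converges in operator norm on $H^\gamma$, and $A_0-\eta_1:H^\gamma\to H^{\gamma-2}$ is an isomorphism.

If $f\in H^1$ and $Af\in H^{\gamma-2}$, then $(A_0-\eta_1)f=Af+(\eta-\eta_1)f\in H^{\gamma-2}$. Since $A_0-\eta_1$ is injective on $H^1$, we get $f\in H^\gamma$. Thus $A:H^\gamma\to H^{\gamma-2}$ is an isomorphism as well. As $-1<\gamma-2\le0$, the identity $U(t)=A^{-1}U(t)A$ shows that $U(t)$ is a strongly continuous semigroup on $H^\gamma$. Symmetry gives the result for $-\gamma$. This completes the proof of Theorem \ref{thm3}.\qed

\begin{proof}[\textbf{Proof of Corollary \ref{cor}}]
By H\"older's inequality, $\Lambda$ vanishes on $L^r$ when $r\ge\frac d2$ and $r>1$. In the plane, for $|E|\le\tau<1$,
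\[
\int_E|\eta|\le\tau^{1/2}+\frac2{\log(1/\tau)}\int_{\{|\eta|>\tau^{-1/2}\}}|\eta|\log|\eta|,
\]
so $\Lambda$ vanishes on $L\log L$. In these cases Theorem \ref{thm3} applies.

Conversely, let $\eta\in L^1$ with $\Lambda(\eta)<\infty$. For $d\ge3$ we have $\eta^*\lesssim|x|^{-2}$ near $0$, so $\eta\in L^r$ for $1\le r<\frac d2$. For $d=2$ we have $\int_{\{|\eta|>M\}}|\eta|\lesssim1/\log M$ for large $M$, so $\eta\in L(\log L)^\alpha$ for all $\alpha<1$. Theorem \ref{thm2}(1) provides the counterexamples.
\end{proof}

\subsection{Optimality of the range of $\gamma$}\label{sec:opt}
By symmetry and interpolation, it suffices to rule out exponents at or just above the upper end of each range. If $u$ is a solution in $H^\gamma$ and $v=\int_0^tu\,d\tau$, the equation gives $\eta v\in H^{\gamma-2}$.

\emph{The bound $|\gamma|\le1$ for $d=2$.} Take $\eta=|x|^{-2}s^{-3}1_{\{s\ge2\}}\in L\log L$ and $1<\gamma<2$. If $u_0(0)\ne0$, then $v$ is continuous and $v(0)\ne0$ for small $t$. Testing $\eta v$ against $\chi(\cdot/\rho)$, with $\chi\ge0$ a bump function equal to $1$ near $0$, gives $(\log\frac1\rho)^{-2}\lesssim\rho^{\gamma-1}$. This fails as $\rho\to0$.

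\emph{The second bound in \eqref{range}.} Take $\eta=bh$ with $0<b<1$, so that $\Lambda(\eta)=b$. Put $\nu=\frac{d-2}2$, $\alpha=\nu\sqrt{1-b}$ and $\gamma=1+\alpha$. For $\im z>0$, the function $f=\chi(x)|x|^{-\nu}J_\alpha(\sqrt z\,|x|)$ lies in $H^1$, and $(-\Delta-\eta-z)f\in C_c^\infty$. If $U(t)$ were a strongly continuous semigroup on $H^\gamma$, the resolvent would preserve $H^\gamma$ for large $\im z$. This would give $f\in H^\gamma\subset L^{d/(\nu-\alpha)}$, which is false, since $|f|\sim|x|^{\alpha-\nu}$ near $0$.

\emph{The bound $|\gamma|\le2$.} Take $\eta=\sum_{k\ge1}k^{-2}\cos(2^kx_1)\in L^\infty$ and $\gamma>2$. Both $v$ and $\eta v$ lie in $H^{\gamma-2}$. So the Fourier transforms of $|v|^2$ and $\eta|v|^2$ are $O(|\xi|^{2-\gamma})$. Evaluating the latter at $\xi=2^ke_1$ gives $k^{-2}\|v\|_2^2=O(2^{-k(\gamma-2)})$. Hence $v=0$ for all $t$, and $u=0$.

\end{document}
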